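\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Affine $ADE$ bundles over \\ complex surfaces with arbitrary $p_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kodaira curve $C$ in a compact complex surface $X$ determines an affine Lie algebra bundle over $X$. Chen and Leung deformed it to a bundle that is trivial on each component of $C$, assuming $p_g(X)=0$. We remove this assumption, and show that no such deformation is trivial on the full fiber divisor.

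We also classify the pairs $(X,C)$ for which the simple root components of the deformation achieve the trivialization. When $p_g>0$, these are certain elliptic surfaces with $\chi(O_X)=1$, and $C$ has type ${}_mI_2$, $III$ or $IV$.
\end{abstract}

\section{Introduction}

Let $X$ be a connected compact complex surface and $C=\cup_{i=0}^rC_i$, $r\geq1$, a Kodaira curve in $X$, that is, a configuration of $(-2)$-curves of affine $ADE$ type $\hg$. The $C_i$'s are the simple roots of $\hg$, and the fiber divisor $F=\sum n_iC_i$ is the primitive positive imaginary root. Twisting each root space by the line bundle $O(\alpha)$ gives a Lie algebra bundle $\E_0$ over $X$. It is non-trivial on every $C_i$. One tries to repair this by passing to a holomorphic structure $\db+ad(\varphi)$, where $\varphi=(\varphi_\alpha)$ is supported on the positive roots. We call $\varphi$ a \emph{deformation} and write $\E_\varphi$ for the new bundle.

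For $ADE$ curves of finite type, this problem was solved by Friedman and Morgan on resolutions of singular del Pezzo surfaces \cite{FM}, and by Chen and Leung on all surfaces with $p_g=0$ \cite{CL1}. Affine $E_8$-bundles over rational surfaces were studied in \cite{LXZ}. For Kodaira curves, Chen and Leung \cite{CL2} proved that if $p_g=0$, then there is a deformation with
\begin{equation}\label{reg}
[\varphi_{C_i}|_{C_i}]\neq0\in H^1(C_i,O_{C_i}(C_i))\quad\text{for all }i,
\end{equation}
and that $\E_\varphi$ is then trivial on every $C_i$. The survey \cite{CL3} has the same hypothesis. We call a deformation \emph{regular} if it satisfies (\ref{reg}).

Our first result needs no hypothesis on $X$. The idea is to use the real roots $C_i+kF$ in place of the $C_i$'s. Let $h=\sum n_i$ be the height of $F$.

\begin{theorem}\label{A}
$(\S3.1)$ For every compact complex surface $X$ and every Kodaira curve $C\subset X$, there is a deformation $\varphi$ such that $\E_\varphi$ is a trivial Lie algebra bundle on every $C_i$. More precisely, fix $k\geq0$ with $H^0(X,K_X(-kF))=0$. Then

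$(i)$ any $\db$-closed forms $\varphi_{C_i+kF}$, $0\leq i\leq r$, extend to a deformation whose other components have height greater than $kh+1$;

$(ii)$ for such an extension, $\E_\varphi$ is trivial on $C_i$ whenever $[\varphi_{C_i+kF}|_{C_i}]\neq0$;

$(iii)$ closed forms with this property exist for every $i$.

If $X$ is projective and $C$ supports a fiber of an elliptic fibration, then for suitable $k$ one can take $\varphi$ to have only these $r+1$ components.
\end{theorem}

Such a $k$ always exists, since a nonzero $2$-form vanishes to finite order along $C$. The case $k=0$ is the existence theorem of \cite{CL2}. For a K3 surface, $k=1$ works.

One would next like to trivialize the bundle on all components simultaneously. This has a complete answer.

\begin{theorem}\label{B}
$(\S3.2)$ No $\E_\varphi$ is trivial on the scheme $F$. Some $\E_\varphi$ is trivial on the reduced curve $C$ if and only if $C$ has type $\widehat D$ or $\widehat E$.
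\end{theorem}

Regularity is stronger than triviality on the $C_i$'s: it says that the $i$-th minimal parabolic subbundle is trivial on $C_i$ (Lemma \ref{line}). Most of this paper is devoted to deciding when it can be achieved.

\begin{theorem}\label{C}
$(\S4)$ A regular deformation exists if and only if either $p_g(X)=0$, or there is an elliptic fibration $\pi:X\to B$ over a curve of genus $g\geq1$ such that $C$ is the support of a fiber $\pi^{-1}(b)$, $R^1\pi_*O_X\cong O_B(-b)$, and one of the following holds:

$(i)$ the fiber has type $III$;

$(ii)$ the fiber has type ${}_mI_2$ $(m\geq1)$ or $IV$, and $h^0(B,O(2b))=2$.
\end{theorem}

In $(i)$ and $(ii)$ we have $p_g=g$, and every $g\geq1$ occurs (Remark \ref{examples}). For all other Kodaira types, $p_g=0$ is necessary for regularity.

Section 2 sets up the bundles and analyzes their restriction to one component. Theorems \ref{A} and \ref{B} are proved in section 3, and Theorem \ref{C} in section 4. The appendix contains the facts about regular nilpotent elements that we use.

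Notations: $ht(\sum a_iC_i)=\sum a_i$. The \emph{leading term} of a sum over roots is its nonzero part of lowest height. Tensor products are completed with respect to height.

\section{Affine $ADE$ bundles and their deformations}

\subsection{The bundles}

Choose $C_0$ with $n_0=1$, and let $\g$ be the simple Lie algebra with simple roots $C_1,\dots,C_r$, Cartan subalgebra $\mathfrak h$ and highest root $\theta=F-C_0$. We put $\hg=\g((z))\oplus\CC c$, where $z$ has weight $F$, and denote the Chevalley generators by $e_i,h_i,e_{-i}$. We complete in the positive direction because the inductive construction of $\varphi$, here as in \cite{CL2}, may produce infinitely many components.

A section of $\E_0$ is a $\hg$-valued function whose component of weight $\alpha$ is a meromorphic function with divisor $\geq-\alpha$. The bundle does not depend on the choice of $C_0$ \cite{CL2}. Let $\n=\prod_{j\geq1}\n_j$ be the positive part of $\hg$, graded by height, and let $\mathcal N$ be the sheaf of groups obtained by exponentiating the positive part of $\E_0$.

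\begin{definition}
A deformation is a $(0,1)$-form $\varphi$ with values in the positive part of $\E_0$ such that
\begin{equation}\label{MC}
\db\varphi+\tfrac12[\varphi,\varphi]=0.
\end{equation}
We say that $\E_\varphi$ is trivial on a curve if its restriction is isomorphic to the constant Lie algebra bundle with fiber $\hg$, by an isomorphism that shifts the height filtration by a bounded amount.
\end{definition}

The bracket of $\E_\varphi$ is holomorphic, because $ad(\varphi)$ is a derivation. Smooth sections of $\mathcal N$ act on deformations as gauge transformations. If $a$ has height $j$, then $\exp(a)$ leaves the heights below $j$ unchanged and subtracts $\db a$ in height $j$. Applying the Dolbeault lemma one height at a time identifies gauge classes of deformations with isomorphism classes of $\mathcal N$-torsors.

The intersection form on the root lattice is negative semi-definite with radical $\ZZ F$. Hence a root $\alpha$ satisfies $\alpha\cdot C_i\geq-1$ unless $\alpha\in C_i+\ZZ F$. In particular:

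\medskip
$(*)$ If $0<\beta<F$ is a non-simple root, then $\beta\cdot C_j=-1$ for some $j$, and $\beta-C_j$ is a positive root.

\subsection{Restriction to a component}

Fix $i$, and identify $O(\alpha)|_{C_i}$ with $O_{\mathbb P^1}(\alpha\cdot C_i)$ compatibly with products. Let the form $\varepsilon$ represent a generator of $H^1(\mathbb P^1,O(-2))$. Let $\mathcal P_i\subset\E_\varphi$ be the subbundle formed by $O(-C_i)$ and all heights $\geq0$.

\begin{lemma}\label{line}
For any deformation $\varphi$, the restriction $\varphi|_{C_i}$ is gauge equivalent to $\varepsilon fe_i$ for some $f\in\CC[[z]]$. Moreover,

$(i)$ if $\varphi$ has only heights $>kh$, then $f=az^k+O(z^{k+1})$, where $[\varphi_{C_i+kF}|_{C_i}]=a[\varepsilon]$;

$(ii)$ $\E_\varphi$ is trivial on $C_i$ if and only if $f\neq0$;

$(iii)$ $\mathcal P_i$ is trivial on $C_i$ if and only if $[\varphi_{C_i}|_{C_i}]\neq0$.
\end{lemma}

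\begin{proof}
We have $H^1(C_i,O(\alpha))=0$ unless $\alpha\in C_i+\ZZ F$. Removing exact terms in order of increasing height gives the normal form and $(i)$.

If $f\neq0$, then $fe_i$ and $f^{-1}e_{-i}$ generate an $\mathfrak{sl}_2$-triple whose middle element is $h_i$ plus a central element. Their adjoint actions have cube zero, so the triple integrates to an action of $SL_2$ on $\hg$ with bounded shift of height. Now $\E_\varphi|_{C_i}$ is associated, through this action, to the $SL_2$-bundle given by the extension of $O(1)$ by $O(-1)$ with class $[\varepsilon]$. That bundle is trivial, so $\E_\varphi|_{C_i}$ is trivial. If $f(0)\neq0$, the action preserves the fiber of $\mathcal P_i$, so $\mathcal P_i|_{C_i}$ is trivial too.

If $f=0$, then $O(-2)$ is a quotient of $\E_\varphi|_{C_i}$. If $f(0)=0$, it is a quotient of $\mathcal P_i|_{C_i}$. In each case the bundle in question is not generated by global sections.
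\end{proof}

\begin{remark}
In \cite{CL2}, triviality of $\E_\varphi$ on $C_i$ is stated to be equivalent to $[\varphi_{C_i}|_{C_i}]\neq0$. This is correct for $\mathcal P_i$, but for $\E_\varphi$ the condition is only sufficient. Indeed, a single closed form $\varphi_{C_i+kF}$ with $k\geq1$ is a deformation, and it trivializes the bundle on $C_i$ if its class there is nonzero.
\end{remark}

\section{Trivializations over arbitrary surfaces}

\subsection{Proof of Theorem \ref{A}}

For a divisor $\alpha\geq kF$, Serre duality gives
\[
H^2(X,O(\alpha))=H^0(X,K_X(-\alpha))^*=0.
\]
Every root of height $>kh$ is such a divisor. In weight $\alpha$, equation (\ref{MC}) asks that $\db\varphi_\alpha$ equal a $(0,2)$-form built from lower heights. On a surface this form is closed, hence it is exact. Induction on height proves $(i)$. Part $(ii)$ follows from Lemma \ref{line}, and $(iii)$ from the exact sequence
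\[
H^1(X,O(C_i+kF))\to H^1(C_i,O(-2))\to H^2(X,O(kF))=0.
\]

For the last assertion, write $\pi^*b=mF$. Choose an ample divisor $H$ and sections $\sigma_i\in H^0(X,O(H+C_i))$ that vanish identically on $C_j$ exactly when $j\neq i$. Put $M=O(kF-H)$, with $k$ a multiple of $m$ so large that $R^1\pi_*M$ is globally generated. Then both maps
\[
H^1(X,M)\to H^1(C_i,M)\xrightarrow{\ \sigma_i\ }H^1(C_i,O(C_i+kF))
\]
are onto. So some closed $M$-valued $(0,1)$-form $\psi$ has nonzero image for every $i$. Since $\psi\wedge\psi=0$, the form $\varphi=\psi\sum_i\sigma_iz^ke_i$ is a deformation. On $C_i$ only its $i$-th term survives. The trivialization of Lemma \ref{line} then preserves Laurent polynomials in $z$, so in this case no completion is needed. \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{B}}

In types $\widehat D$ and $\widehat E$, the curve $C$ is a nodal tree. Trivializations on its components can be adjusted by constant automorphisms to agree at the nodes, so Theorem \ref{A} applies. In type $\widehat A$ we have $C=F$. It remains to prove the first assertion.

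We claim that $h^0(O_F(\alpha))\leq1$ for every real root $\alpha$. Write $\alpha=\beta+aF$ with $0<\beta<F$, and consider
\[
0\to O_{F-\beta}(aF)\to O_F(\alpha)\to O_\beta(\beta+aF)\to0.
\]
By $(*)$, the left term is filtered by one $O_{\mathbb P^1}$ and copies of $O_{\mathbb P^1}(-1)$. The right term is filtered by one $O_{\mathbb P^1}(-2)$ and copies of $O_{\mathbb P^1}(-1)$. This proves the claim. Also, $F$ is $1$-connected, so a nonzero section of $O_F(aF)$ vanishes nowhere and is unique up to scalars \cite[II.12]{BPV}.

Suppose $\E_\varphi|_F$ is trivial. Let $H$ be the space of sections of $\E_\varphi/Oc$ over $F$, filtered by height. Let $d_j$ be the dimension of the height $j$ part of $\g((z))$. We have just seen that $\dim gr_jH\leq d_j$.

This inequality is strict for $j=ah$. Otherwise some section $v$ over $C_1$ has leading term $z^ah_1$. In the normal form of Lemma \ref{line} we have $f\neq0$. Consider the component of $\db v+\varepsilon[fe_1,v]=0$ along $\CC((z))e_1$. Its coefficient of $z^{a+\operatorname{ord}f}$ says that $\varepsilon$ is exact, which is false.

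On the other hand, evaluation at a point maps $H$ onto $\g((z))$ and respects the filtrations. The space $H_{\geq0}$ is an inverse limit of finite-dimensional spaces and has countable codimension in $H$. So its image in $\g((z))_{\geq0}$ is closed and of countable codimension. The quotient is a product of copies of $\CC$, and must therefore be finite-dimensional. It follows that $\sum_{0\leq j<N}(d_j-\dim gr_jH)$ is bounded in $N$, a contradiction. \rule{0.5em}{0.5em}

\section{Regular deformations when $p_g>0$}

In this section we prove Theorem \ref{C}. The case $p_g=0$ is Theorem \ref{A} with $k=0$, so we assume $p_g>0$ throughout. After a reduction to elliptic surfaces, the theorem follows from Propositions \ref{cycle}, \ref{small} and \ref{tree}.

\subsection{Reduction to elliptic surfaces}

\begin{lemma}
If a regular deformation exists, then $C$ is the support of a fiber of an elliptic fibration $\pi:X\to B$.
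\end{lemma}

\begin{proof}
By regularity, the coboundary $H^1(O_{C_i}(C_i))\to H^2(O_X)$ is zero. By duality, every holomorphic $2$-form vanishes on every $C_i$. Write an effective canonical divisor as $D+D'$, where $D$ has support $C$ and $D'$ contains no $C_i$. From $K_X\cdot F=0$ we see that $D'$ is disjoint from $C$. Every $(-1)$-curve lies in $D'$, so after contractions away from $C$ we may assume that $X$ is minimal.

The canonical divisor is effective and nonzero, so $X$ has Kodaira dimension $1$ or $2$. The Hodge index theorem and $K_X\cdot F=F^2=0$ exclude $2$. Thus $X$ is elliptic and its canonical divisor is vertical. Zariski's lemma finishes the proof.
\end{proof}

From now on $\pi^*b=mF$. We use the following standard facts (\cite[Ch.~V]{BPV}, \cite[Ch.~I]{FM2}).

\begin{itemize}
\item $R^1\pi_*O_X=L^{-1}$ is a line bundle, $\deg L=\chi(O_X)$ and $p_g=h^1(B,L^{-1})$. Here $\deg L>0$ because of the fiber $C$. If $m>1$, the fiber has type ${}_mI_n$.
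\item Let $\eta$ be a local generator of $L^{-1}$. For a smooth fiber $E$, write the points of $Pic^0(E)=H^1(E,O)/2\pi iH^1(E,\ZZ)$ as $\ell\eta$. Then $x=\wp(\ell)$ and $y=-\wp'(\ell)/2$ satisfy
\[
y^2=x^3+a_4x+a_6.
\]
The coefficients are holomorphic wherever $\eta$ generates $L^{-1}$, and this is a minimal equation of the Jacobian fibration there. If $m=1$, the Jacobian fibration is isomorphic to $\pi$ near $b$.
\end{itemize}

If $L\cong O(b)$, then $p_g$ equals the genus of $B$. In that case \emph{no meromorphic function on $B$ has a simple pole at $b$ and no other pole}.

Let $\Delta$ be a small disc around $b$ with coordinate $s$, and $U=\pi^{-1}(\Delta)$. A superscript $\circ$ denotes removal of $b$ or $C$. Put
\[
\sO=O(\Delta),\qquad\sK=O(\Delta^\circ),\qquad\sR=O(B^\circ)\subset\sK.
\]
Fix a generator $\eta$ of $L^{-1}$ over $B^\circ$, and represent it by a closed $(0,1)$-form on $X^\circ$. Whenever $L\cong O(b)$, we take $\eta$ to be a global generator of $L^{-1}(b)$.

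\begin{lemma}\label{normal}
Let $S\subset B^\circ$ be an open set, or a point with smooth fiber.

$(i)$ A deformation over $\pi^{-1}(S)$ is gauge equivalent to $\eta\xi$ with $\xi\in\n\otimes O(S)$.

$(ii)$ $\xi$ is unique up to conjugation by $\exp(\n\otimes O(S))$, and it defines a holomorphic section of $\E_\varphi$. In this gauge, the holomorphic sections of the bundle associated to a graded representation are the vectors with coefficients in $O(S)$ that are killed by $\xi$.

$(iii)$ Suppose a regular deformation over $U$ has, over $\Delta^\circ$, a normal form with $\xi\in\n\otimes\sR$. Then $X$ has a regular deformation.
\end{lemma}

\begin{proof}
The structure sheaf of $\pi^{-1}(S)$ has $H^0=O(S)$ and $H^1=O(S)\eta$. Each $\eta\xi$ solves (\ref{MC}). If $\varphi$ agrees with $\eta\xi$ below height $j$, their difference in height $j$ is closed, so it has the form $\eta\xi'+\db a$. Induction gives $(i)$.

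A holomorphic section satisfies $\db v=-\eta\,\xi v$. If the lower components of $v$ lie in $O(S)$, the next component of the right side lies in $O(S)\eta$ and is exact. So it vanishes, and the next component of $v$ lies in $O(S)$. The same induction applies to a gauge transformation between two normal forms. This gives $(ii)$.

For $(iii)$, glue the torsor over $U$ to the torsor defined by $\eta\xi$ over $X^\circ$.
\end{proof}

Parts $(i)$ and $(ii)$ also hold, with the same proof, for subdiagrams of finite type. The problem is now to control the poles of $\xi$ at $b$.

\subsection{Proof for the types ${}_mI_n$}

\begin{proposition}\label{cycle}
For a fiber of type ${}_mI_n$, a regular deformation exists if and only if $n=2$, $L\cong O(b)$ and $h^0(O(2b))=2$.
\end{proposition}

Here $\g=\mathfrak{sl}_n$, $e_i=E_{i,i+1}$ for $0<i<n$, and $e_0=zE_{n,1}$. On each $C_i$ choose a circle separating the two nodes. It has a neighborhood $U_i$ that is the product of an annulus and a disc with coordinate $t$, where $t^m=s$. Given $g_i\in\mathcal N(U_i)$, we obtain a torsor over $U$ by cutting along each (circle)$\times$(disc) and regluing by $g_i$.

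\begin{lemma}\label{cocycle}
Every $\mathcal N$-torsor over $U$ arises from elements $g_i$ depending only on $t$.
\end{lemma}

\begin{proof}
By induction on height, it suffices to show that for each root $\alpha=\sum a_iC_i$, the group $H^1(U,O(\alpha))$ is spanned by functions of $t$ on the $U_i$'s with poles of order at most $a_i$. By Cartan's theorem B and Nakayama's lemma, this can be checked on the fibers of $\pi$. On a smooth fiber, a constant cocycle gives a nonzero integral class, hence a generator of $H^1(O)$.

The restriction of $O(\alpha)$ to $mF$ is filtered by sheaves $O_F(\beta+aF)$, where $\beta$ is zero or a proper subchain of the cycle. As $\omega_F$ is trivial, the dual of $H^1(O_F(\beta+aF))$ is $H^0(O_F(-\beta-aF))$. If $\beta=0$, a nonzero element of the latter is a nonzero constant times $t^a$ on each $U_i$. If $\beta\neq0$, it vanishes on the components outside $\beta$ for degree reasons, and is a nonzero constant times $t^{a+1}$ on each $C_i\leq\beta$. So its residue pairing with the cocycle $t^{-a}$, respectively $t^{-a-1}$, on $U_i$ is nonzero.
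\end{proof}

The cuts meet a smooth fiber $E$ in $mn$ parallel circles, each dual to the primitive monodromy invariant class $\gamma\in H^1(E,\ZZ)$. Since $H^1(U,\CC)\to H^1(C,O_C)$ is an isomorphism, $\gamma$ generates $L^{-1}$ over $\Delta$. The torsor is flat on $E$. Its holonomy $P(t)$ is the product of the $g_i$'s met in $m$ turns around the cycle, and each turn multiplies $t^{-1}$ by a primitive $m$-th root of unity $\omega$. With a suitable sign of $\gamma$, Lemma \ref{normal} shows that
\begin{equation}\label{hol}
\eta\xi\ \text{ is conjugate to }\ \gamma\log P(t)\ \text{ on each such fiber.}
\end{equation}

Let $\rho_t$ be the automorphism multiplying height $j$ by $t^j$. We have $a_i<ht(\alpha)$ unless $\alpha=C_i$. Therefore $\rho_tg_i(t)\to\exp(\lambda_ie_i)$ as $t\to0$, and regularity means that all $\lambda_i\neq0$. After rescaling the $e_i$'s and orienting the cycle suitably, a regular deformation satisfies, in each height,
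\begin{equation}\label{limit}
\rho_tP(t)\longrightarrow P_0:=M_0M_1\cdots M_{m-1},\qquad M_a=(1+\omega^aJ)(1+\omega^ae_0).
\end{equation}
Here $J=e_1+\dots+e_{n-1}$, and we used $(1+e_{n-1})\cdots(1+e_1)=1+J$.

\begin{lemma}\label{det}
We have $\det(\mu-P_0)=(\mu-1)^n-\kappa z^m\mu$ with $\kappa=\pm1$. The leading term of $\log P_0$ has height $m$. If $n\geq3$, then $\tr(\log P_0)^{n-1}$ has a nonzero $z^m$ term. If $n=2$, then $\tr(\log P_0)^2$ has a nonzero $z^{2m}$ term.
\end{lemma}

\begin{proof}
Let $Q=\operatorname{diag}(\omega^a)$ act on $\CC^m$. For a suitable cyclic shift $S$ of $\CC^m$,
\begin{align*}
\pm\det(\lambda^m-P_0)&=\det\big(\lambda S-(1+J\otimes Q)(1+e_0\otimes Q)\big)\\
&=\det\big(\lambda S-1-J\otimes Q-\lambda e_0\otimes SQ\big).
\end{align*}
Put $D=\lambda S-1$ and $T=D^{-1}Q$. The last matrix is block cyclic, with determinant $(\det D)^n\det(1-\lambda zH)$, where $H=T^{n-1}ST$. Since $THT^{-1}=\omega^{\pm1}H$, we have $\det(1-\lambda zH)=1\pm(\lambda z)^m\det H$. Finally, $\det H=\pm(\det D)^{-n}$ and $\det D=\pm(\lambda^m-1)$. This proves the formula.

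The eigenvalues $Y$ of $\log P_0$ are thus given by $u^n=\kappa z^m$, where $u=(e^Y-1)e^{-Y/n}$. Inverting gives $Y=u-(\frac12-\frac1n)u^2+\cdots$, and $Y=u-u^3/24+\cdots$ when $n=2$. The statements about traces follow.

Likewise $\tr(\log P_0)^n=n\kappa z^m+\cdots$, so the leading term of $\log P_0$ has height at most $m$. This height is divisible by $m$, because $\rho_\omega P_0=M_0^{-1}P_0M_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
Suppose $X$ has a regular deformation, with normal form $\eta\xi$ over $B^\circ$. By (\ref{hol}), (\ref{limit}) and Lemma \ref{det}, the leading term of $\eta\xi$ has height $j\leq m$ and grows at most like $|s|^{-j/m}\gamma$. Thus $L^{-1}(b)$ has a nonzero section. Since $\deg L>0$, we get $L\cong O(b)$.

In both directions of the proof we may now take $\eta$ to generate $L^{-1}(b)$, and choose $s$ so that $\eta=\gamma/s$. Then $\xi$ is conjugate to $s\log P(t)$. The coefficient of $z^j$ in $\tr\xi^a$ lies in $\sR$, and near $b$ it equals
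\[
s^{a-nj/m}\big([z^j]\tr(\log P_0)^a+O(t)\big).
\]
For $n\geq3$, the choice $(a,j)=(n-1,m)$ gives a function with a simple pole, which is impossible. For $n=2$, the choice $(a,j)=(2,2m)$ gives a function with a double pole, so $h^0(O(2b))=2$.

Conversely, assume the three conditions, and choose $x_0\in\sR$ with $s^2x_0=\frac1{12}+O(s)$. The coordinate $\mu=e^{\ell/s}$ identifies $Pic^0(E)$ with $\CC^*/q^{\ZZ}$, where $q(s)$ vanishes to order $2$. Put $\tau=\mu+\mu^{-1}-2$. The $q$-expansion of $\wp$ \cite[I.6]{Si} reads
\[
s^2\wp(\ell)=\frac1{12}+\frac1\tau+\sum_{d\geq1}\frac{dq^d}{1-q^d}(\mu^d+\mu^{-d}-2).
\]
The $d$-th summand is a polynomial of degree $d$ in $\tau$ without constant term. So for $j\geq1$ the coefficient of $\tau^j$ is divisible by $s^{2j}$, and hence by $s^{j+1}$. Therefore
\[
s^2\tau\,(\wp(\ell)-x_0)=1+\sum_{j\geq1}c_j\,(s\tau)^j,\qquad c_j\in\sO.
\]
It follows that the equation
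\begin{equation}\label{spec}
\wp(\ell)-x_0=z^{-m}
\end{equation}
is solved by $\tau=z^m\psi/s^2$, where $\psi\in\sO[[z^m/s]]$ is determined recursively by $\psi=1+\sum c_j(\psi z^m/s)^j$.

Choose $\chi\in\sO[[z^m/s]]$ with $\chi^m=\kappa\psi$. The elements $g_0=\exp(\chi e_0/t)$ and $g_1=\exp(e_1/t)$ are sections of $\mathcal N$, and they define a regular deformation over $U$. By Lemma \ref{det}, $\tr P(t)=2+z^m\psi/s^2$. Hence $\xi^2$ is the scalar $\ell^2$ determined by (\ref{spec}). Also, the leading term of $\xi$ is a constant $Z\in\n_m$, and $Z^2=z^m$.

The Laurent coefficients of $\wp$ are polynomials in $a_4,a_6\in\sR$. So (\ref{spec}) gives $\ell^2=z^m\lambda^2$ with $\lambda\in1+z\sR[[z]]$. Put $\xi'=\lambda Z\in\n\otimes\sR$. Since $\xi'^2=\xi^2$, the matrix $G=\frac12(1+\xi'\xi^{-1})$ satisfies $G\xi=\xi'G$. It is $1$ plus terms of positive height, so $G/\sqrt{\det G}\in\exp(\n\otimes\sK)$. Now apply Lemma \ref{normal}$(iii)$.
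\end{proof}

\subsection{Local deformations at non-multiple fibers}

For the rest of this section $m=1$.

\begin{lemma}\label{coh}
For a root $0<\alpha<F$, the natural maps $O_B\to\pi_*O(\alpha)$ and $R^1\pi_*O(\alpha)\to R^1\pi_*O(F)=L^{-1}(b)$ are isomorphisms. If $X$ has a regular deformation, then $L\cong O(b)$.
\end{lemma}

\begin{proof}
For $\alpha=F-C_j$, use $0\to O(\alpha)\to O(F)\to O_{C_j}\to0$ and the section $1/s$ of $O(F)$. Otherwise, $(*)$ applied to $F-\alpha$ gives a root $\alpha+C_j<F$ with $O(\alpha+C_j)/O(\alpha)\cong O_{\mathbb P^1}(-1)$, and we use descending induction.

A regular deformation thus gives a nonzero section of $L^{-1}(b)$, which has degree $\leq0$.
\end{proof}

We assume from now on that $L\cong O(b)$. Then $H^1(U,O(C_i))=\sO\eta$, and restriction to $C_i$ is evaluation at $b$. Call a deformation \emph{normalized} if each $\varphi_{C_i}$ has class $\eta e_i$. A normalized deformation is regular, and its $\xi$ has leading term $\Lambda=\sum e_i$. Any regular deformation over $X$ becomes normalized after rescaling the $e_i$'s by constants.

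\begin{lemma}\label{compare}
Let $\varphi,\varphi'$ be normalized deformations over $U$ that agree below height $j\geq2$. Let $\eta d$ be the class of their difference in height $j$.

$(i)$ If $j\leq h$, then $d\in\n_j\otimes\sO$. If $j=h+1$, then $d\in\n_j\otimes s^{-1}\sO$.

$(ii)$ If $d\in[\Lambda,\n_{j-1}]\otimes\sO$, a gauge transformation makes them agree through height $j$.

$(iii)$ For a subdiagram of type $A_p$, any two normalized deformations over $U$ are gauge equivalent.
\end{lemma}

\begin{proof}
Part $(i)$ follows from Lemma \ref{coh} and the projection formula. For $a\in\n_{j-1}\otimes\sO$, the holomorphic gauge transformation $\exp(a)$ fixes the heights below $j$ and changes $d$ by $[a,\Lambda]$. This gives $(ii)$. In type $A_p$, the map $ad(\Lambda)$ is onto in every height $\geq2$, so the same argument gives $(iii)$.
\end{proof}

We now construct normalized deformations by adapting the spectral construction of Friedman, Morgan and Witten \cite{FMW}. Let $\sigma$ be a section over $\Delta$, and identify each smooth fiber with its $Pic^0$ by $P\mapsto O(\sigma-P)$. The minimal Weierstrass coordinates at $b$ are $\bar x=s^2x$ and $\bar y=s^3y$, and $\ell/s$ is a local equation of $\sigma$.

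Relabel the components so that $C_1,\dots,C_p$ is a chain of type $A_p$ and $\sigma$ meets $C_1$. Put $n=p+1$ and
\[
l_i=\sigma+C_1+\dots+C_i\quad(0\leq i\leq p).
\]

\begin{lemma}\label{spectral}
$(i)$ Let $V$ be the rank $n$ bundle of the normalized deformation of this chain. Over $U^\circ$, it is $\sK[\ell]/(\ell^n)$ with $\xi$ acting as multiplication by $\ell$. Functions holomorphic near $l_p$ act on $V$ over $U$, through their expansions in $\ell$.

$(ii)$ Suppose $F=C_0+\dots+C_p$. Let $z=\ell^n+O(\ell^{n+1})$ be a function near $l_p$ such that $z/s$ has divisor $l_0+\dots+l_p$. Write $\ell=\sum b_jw^j$, where $w=z^{1/n}=\ell+\cdots$. Then there is a normalized deformation of the affine bundle over $U$ with $\xi=\sum_{n\nmid j}b_j\Lambda^j$.
\end{lemma}

\begin{proof}
Write $j=an+j'$ with $0\leq j'\leq p$. Define $D_0=0$ and $D_{j+1}=D_j+l_{p-j'}$. For $1\leq k\leq p$, the number $l_i\cdot C_k$ is $-1$ if $k=i$, is $1$ if $k=i+1$, and is $0$ otherwise. Hence $O(-D_j)$ is trivial on $l_{p-j'}$, and $O_{D_j}$ is an iterated extension of sheaves $O_{l_i}$. These satisfy $\pi_*O_{l_i}=O_\Delta$ and $R^1\pi_*O_{l_i}=0$. So
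\[
W_j=O(\sigma)\otimes\ker\big(\pi^*\pi_*O_{D_j}\to O_{D_j}\big)
\]
is a vector bundle of rank $j$, and $W_{j+1}\to W_j$ is onto. Functions near $l_p$ act on all these bundles.

The multiplicity of $C_1$ in $D_j$ is $j-a$, so $O(-D_j)|_\sigma$ is generated by $s^{j-a}(\ell/s)^j=s^{-a}\ell^j$. The kernel of $W_{j+1}\to W_j$ is therefore
\[
G_j=O(aF-C_1-\dots-C_{p-j'})\,\ell^j.
\]
The successive ratios $G_{j+1}G_j^{-1}$ are $O(C_p),\dots,O(C_1),O(F-C_1-\dots-C_p)$, repeated periodically.

Over $U^\circ$, the bundle $W_j$ is the direct image of the Poincar\'e bundle restricted to $U^\circ\times_{\Delta^\circ}j\sigma$. The Poincar\'e bundle there is given by $\db+\ell\eta$, up to a line bundle from $j\sigma$, which is trivial. So $W_j$ is $\sK[\ell]/(\ell^j)$ with operator $\db+\ell\eta$, compatibly in $j$. In particular, each successive extension class is $\eta$. Taking $V=W_n$ proves $(i)$.

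In $(ii)$, multiplication by $z/s$ maps $G_j$ isomorphically to $G_{j+n}$. So $W=\varprojlim W_j$ is locally free of rank $n$ over $O[[z/s]]$. The local $z$-linear isomorphisms $\prod G_j\to W$ inducing the identity on the $G_j$'s form a torsor under the $\mathfrak{gl}_n$ version of $\mathcal N$. Dividing by scalars gives an $\mathcal N$-torsor. In the basis $1,w,\dots,w^{n-1}$, multiplication by $w$ is $\Lambda$, so $\xi$ is the trace-free part of $\sum b_j\Lambda^j$.
\end{proof}

By Tate's algorithm \cite[IV.9]{Si}, the pole orders of $a_4,a_6\in\sR$ at $b$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
&III&IV&I_n^*&IV^*&III^*&II^*\\\hline
a_4&3&\leq2&\leq2&\leq1&1&\leq0\\
a_6&\leq4&4&\leq3&2&\leq1&1
\end{array}
\end{equation}

\subsection{Proof for the types $III$ and $IV$}

\begin{proposition}\label{small}
Assume $L\cong O(b)$. In type $III$ a regular deformation exists. In type $IV$ one exists if and only if $h^0(O(2b))=2$.
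\end{proposition}

\begin{proof}
In both types, $U$ is the blowup of the Weierstrass model at its singular point. We use the chart $u=\bar y/\bar x$, $v=s/\bar x$. It contains $C_1\setminus\sigma$, and $v$ is a local equation of $C_1$ in it.

In type $III$ take $z=1/x$. Then $z/s=v$ has divisor $2\sigma+C_1$ near $l_1$, so Lemma \ref{spectral}$(ii)$ applies. The $b_j$'s are polynomials in $a_4$ and $a_6$, hence lie in $\sR$. Lemma \ref{normal}$(iii)$ gives a regular deformation.

In type $IV$, let $\beta\in\CC$, and let $y_0\in\sK$ be any function with a double pole such that $a_6-y_0^2$ has a pole of order at most $3$. Take
\[
z=1/(y+\beta x-y_0).
\]
Put $\lambda=s^2y_0$ and $G=1+s^2a_4v^2+s^3(a_6-y_0^2)v^3$. The Weierstrass equation becomes $(u-\lambda v)(u+\lambda v)=\bar xG$, so
\[
\frac zs=\frac{s^2}{\bar y+\beta s\bar x-\lambda s}=\frac{v^2(u+\lambda v)}{G+\beta v(u+\lambda v)}.
\]
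Let $C_2$ be the component $u+\lambda v=0$. The last expression has divisor $2C_1+C_2$ near $C_1\setminus\sigma$. Along $C_2\setminus C_1$ we have $\bar y/s=-\lambda(0)\neq0$, so the middle expression is $s$ times a unit there. Near $\sigma$ it is $s^2(\ell/s)^3$ times a unit. Thus $z/s$ has divisor $3\sigma+2C_1+C_2$ near $l_2$.

Lemma \ref{spectral}$(ii)$ gives a normalized deformation $\varphi^\beta$ over $U$ with $b_j\in\CC[a_4,a_6,y_0]$. From $\ell=w(1+\beta\ell-y_0\ell^3+O(\ell^4))^{1/3}$ we find
\[
b_2=\beta/3,\qquad b_4=-y_0/3+\text{constant}.
\]
If $h^0(O(2b))=2$, we can choose $y_0\in\sR$ and apply Lemma \ref{normal}$(iii)$.

Conversely, let $\varphi$ be a normalized deformation over $X$. We have $\n_j=\CC\Lambda^j\oplus[\Lambda,\n_{j-1}]$ for $j\geq2$ prime to $3$, and $\n_j=[\Lambda,\n_{j-1}]$ for $3\mid j$. So, as in Drinfeld--Sokolov reduction \cite{DS}, successive conjugations bring $\xi$ to the form
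\[
\Lambda+\xi_2\Lambda^2+\xi_4\Lambda^4+\cdots,\qquad\xi_j\in\sR.
\]
The functions $\xi_2$ and $\xi_4$ are determined by $\tr\xi^2$ and $\tr\xi^3$. If $\varphi$ and $\varphi^\beta$ agree below height $j\in\{2,4\}$, then $\xi_j-b_j$ is the $\Lambda^j$-component of the element $d$ in Lemma \ref{compare}.

Taking $j=2$ shows that $\xi_2$ is holomorphic at $b$, hence constant. Choose $\beta=3\xi_2$. By Lemma \ref{compare}$(ii)$ we can make $\varphi$ and $\varphi^\beta$ agree through height $3$. Then $\xi_4-b_4\in s^{-1}\sO$ by Lemma \ref{compare}$(i)$. Hence $\xi_4\in\sR$ has a pole of order exactly $2$.
\end{proof}

\subsection{Proof for the types $\widehat D$ and $\widehat E$}

\begin{proposition}\label{tree}
In types $I_n^*$, $IV^*$, $III^*$ and $II^*$ there is no regular deformation.
\end{proposition}

\begin{proof}
Suppose $\varphi$ is a normalized deformation over $X$. It suffices to find a function in $\sR$ with a simple pole at $b$. In types $III^*$ and $II^*$, table (\ref{table}) provides one. Put $k=3$ in type $I_n^*$ and $k=4$ in type $IV^*$. This is the second smallest exponent of $\g$.

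\medskip
\emph{Step 1: a chain.} Choose sections $\sigma,\sigma'$ over $\Delta$ joined by a chain $C_1,\dots,C_p$ with multiplicities $(1,2,1)$, respectively $(1,2,3,2,1)$. Take $\sigma$ as origin. Then $\sigma'=(x',y')$ passes through the singular point of the Weierstrass model.

In type $I_n^*$, the value of $sx'$ at $b$ is a root of the cubic $T^3+s^2a_4T+s^3a_6$ at $s=0$, since otherwise $\bar y^2$ would have order $3$ on $\sigma'$. For $n\geq1$ this cubic has a double root and a simple root, so neither is zero. For $n=0$ we choose $\sigma'$ to be a $2$-torsion section belonging to a nonzero root. Thus $x'$ has a simple pole.

In type $IV^*$, the same parity argument shows that $\bar x$ has order at least $2$ on $\sigma'$. Then $\bar y$ has order exactly $2$. Thus $x'$ is holomorphic and $y'$ has a simple pole.

The divisor $l=l_p+\sigma'$ has degree zero on the components of the chain, and $H^1(U,O(\sigma+\sigma'))=0$. So $O(l)$ has a section that vanishes nowhere on the chain. After shrinking $\Delta$, its reciprocal $w$ is holomorphic near $l$, with divisor $l$. Multiplying by a unit of $\sO$, we may assume $w=\ell+O(\ell^2)$.

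On a smooth fiber, $1/w$ has only simple poles, at $\ell=0$ and at $\ell'=\ell(\sigma')$. Up to an additive constant it is $\zeta(\ell)-\zeta(\ell-\ell')$, where $\zeta$ is the Weierstrass function. Hence $1/w=\ell^{-1}+\lambda+x'\ell+y'\ell^2+\cdots$ with $\lambda\in\sK$, and
\begin{equation}\label{log}
\ell=w+\lambda w^2+(\lambda^2+x')w^3+(\lambda^3+3\lambda x'+y')w^4+\cdots.
\end{equation}

\emph{Step 2: two sections.} Let $C_0$ be a component of multiplicity one outside the chain, and use it to define $\g$. Write $\varphi=\varphi^0+z\varphi^1+\cdots$. Then $\varphi^0$ defines a $\g$-bundle $\mathcal V$ over $X$, and $\varphi^1$ is a closed form with values in $\mathcal V(F)$. From here on $\Lambda=\sum_{i\neq0}e_i\in\g$, and $\xi$ is the section of $\mathcal V$ over $X^\circ$ attached to $\varphi^0$. Let $\z_j$ be the height $j$ part of the centralizer of $\Lambda$ in $\g$.

There is a holomorphic section $\nu$ of $\mathcal V$ over $U$ with leading term $\Lambda$. To construct it, start from $\nu=\Lambda$ and correct one height at a time. The obstruction in height $2$ is $\eta[\Lambda,\Lambda]=0$. By Lemma \ref{coh}, the obstruction in height $j\geq3$ lies in $\g_j\otimes\sO\eta$. Since $\g_j=[\Lambda,\g_{j-1}]$, it can be removed by adding an element of $\g_{j-1}\otimes\sO$ to $\nu$.

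By Lemma \ref{normal}$(ii)$, $\xi-\nu$ commutes with $\xi$ over $U^\circ$, so its leading term commutes with $\Lambda$. As $\z_j=0$ for $1<j<k$,
\[
\xi-\nu=u+(\text{higher heights}),\qquad u\in\z_k\otimes\sK.
\]

We claim that the coefficient $u_0$ of the root $C_1+\dots+C_k$ in $u$ has a simple pole. Discarding all positive roots not supported on the chain turns $\nu$ into an endomorphism $\bar\nu$ of the bundle $V$ of Lemma \ref{spectral}$(i)$, and turns $\xi$ into $\ell$. Since $\bar\nu$ commutes with $\ell$, it is a polynomial in $w$ over $\sK$. Its lowest coefficient lies in $H^0(U,O(\alpha))=\sO$, where $\alpha$ is a root of the chain. Now $w$ acts holomorphically on $V$, so subtracting terms successively gives $\bar\nu\in\sO[w]$.

We know that $\ell\equiv\bar\nu$ modulo $w^k$. So the coefficients in (\ref{log}) of degree less than $k$ are holomorphic; in particular $\lambda$ is. Since $k\leq p$, the function $u_0$ agrees, up to a nonzero constant factor and modulo $\sO$, with the coefficient of $w^k$. By Step 1 this has a simple pole, as claimed.

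\medskip
\emph{Step 3: a global function.} For a holomorphic section $v$ of $\mathcal V$ over $\pi^{-1}(S)$, the Killing pairing $(v,\varphi^1)$ is a closed form with values in $O(F)$. Write its class in $R^1\pi_*O(F)$ as $\Theta(v)\eta$. This defines an $O_B$-linear map $\Theta:\pi_*\mathcal V\to O_B$. The highest root vector $e_\theta$ is a global section of $\mathcal V$. It pairs with $\varphi_{C_0}$, so $\Theta(e_\theta)$ is a nonzero constant.

By Lemma \ref{lie}, there is an invariant polynomial $I$ of degree $h-k+1$ whose gradient satisfies $d(\nabla I)_\Lambda(u)=u_0e_\theta$. The map $\nabla I:\g\to\g$ is equivariant, so it takes holomorphic sections of $\mathcal V$ to holomorphic sections. It has degree $h-k$, and $\g$ has no heights above $h-1$. Expanding multilinearly therefore gives
\[
\nabla I(\xi)=\nabla I(\nu)+u_0e_\theta\quad\text{over }U^\circ.
\]
The function $\Theta(\nabla I(\xi))$ lies in $\sR$, while $\Theta(\nabla I(\nu))$ lies in $\sO$. Hence $\Theta(\nabla I(\xi))$ has a simple pole at $b$.
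\end{proof}

This completes the proof of Theorem \ref{C}.

\begin{remark}\label{examples}
Each of the types ${}_mI_2$, $III$ and $IV$ occurs in Theorem \ref{C} with every $p_g=g\geq1$. Take Weierstrass models with $L=O(b)$, and a general constant $a$. If $u:B\to\mathbb P^1$ is a triple cover with $u^*\infty=3b$, then $y^2=x^3+(u+a)x$ has type $III$ at $b$. If $u$ is a double cover with $u^*\infty=2b$, then $y^2=x^3+u^2+a$ has type $IV$. For the same double cover, let $a_4,a_6$ be polynomials in $u$ of degrees $2$ and $3$, general subject to the discriminant having degree $5$. This gives type $I_2$, and a logarithmic transformation at $b$ gives ${}_mI_2$.
\end{remark}

\section{Appendix}

Let $\g=\bigoplus\g_j$ be a simple Lie algebra graded by height, with Coxeter number $h$ and Killing form $(\ ,\ )$. Let $\Lambda$ be the sum of the simple root vectors and $\z=\bigoplus\z_j$ its centralizer. We recall three results of Kostant \cite{K1,K2}.

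\begin{itemize}
\item $\dim\z_j$ is the multiplicity of $j$ as an exponent of $\g$, and $[\Lambda,\g_{j-1}]=\g_j$ for $j\geq1$.
\item Every $v\in\z_j$ equals $\nabla I(\Lambda)$ for an invariant polynomial $I$ that is homogeneous of degree $j+1$.
\item $\Lambda+e_{-\theta}$ is regular semisimple. Its centralizer $\mathfrak c$ is graded by height modulo $h$. For $0<j<h$, each $v\in\z_j$ extends uniquely to $\tilde v=v+v_-\in\mathfrak c_j$ with $v_-\in\g_{j-h}$, and $v\mapsto\tilde v$ is an isomorphism $\z_j\to\mathfrak c_j$.
\end{itemize}

The next lemma is a form of the duality between complementary exponents studied by Panyushev \cite[\S5]{P} and Ra\"{\i}s \cite{R}. We prove the version that we need.

\begin{lemma}\label{lie}
Let $0<k<h$. For every linear form $\lambda$ on $\z_k$, there is a homogeneous invariant polynomial $I$ of degree $h-k+1$ such that $d(\nabla I)_\Lambda(u)=\lambda(u)e_\theta$ for all $u\in\z_k$.
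\end{lemma}

\begin{proof}
Let $v=\nabla I(\Lambda)\in\z_{h-k}$, and write $u=[a,\Lambda]$ with $a\in\g_{k-1}$. By equivariance, $d(\nabla I)_\Lambda(u)=[a,v]\in\CC e_\theta$. Since $\tilde v\in\mathfrak c$, we have $[v,e_{-\theta}]=[\Lambda,v_-]$. Hence
\[
([a,v],e_{-\theta})=(a,[\Lambda,v_-])=(u,v_-).
\]
Pairing $[\tilde u,\tilde v]=0$ with the element of $\mathfrak h$ that defines the grading gives $k(u,v_-)+(k-h)(u_-,v)=0$. Therefore
\[
([a,v],e_{-\theta})=\frac{h-k}{h}\,(\tilde u,\tilde v).
\]
The Killing form is non-degenerate on the Cartan subalgebra $\mathfrak c$, so it pairs $\mathfrak c_k$ perfectly with $\mathfrak c_{h-k}$. Thus every linear form on $\z_k$ arises from some $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} W. Barth, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, Springer, 1984.

\bibitem{CL1} Y. Chen and N. C. Leung, \emph{$ADE$ bundles over surfaces with $ADE$ singularities}, arXiv:1209.4979.

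\bibitem{CL2} Y. Chen and N. C. Leung, \emph{Affine $ADE$ bundles over complex surfaces with $p_g=0$}, arXiv:1303.5578.

\bibitem{CL3} Y. Chen and N. C. Leung, \emph{$ADE$ bundles over surfaces}, SIGMA 18 (2022), 087.

\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{FM} R. Friedman and J. W. Morgan, \emph{Exceptional groups and del Pezzo surfaces}, arXiv:math/0009155.

\bibitem{FM2} R. Friedman and J. W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{FMW} R. Friedman, J. W. Morgan and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999), 279--401.

\bibitem{K1} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

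\bibitem{K2} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{LXZ} N. C. Leung, M. Xu and J. Zhang, \emph{Kac--Moody $\widetilde E_k$-bundles over elliptic curves and del Pezzo surfaces with singularities of type $A$}, Math. Ann. 352 (2012), 805--828.

\bibitem{P} D. I. Panyushev, \emph{The index of a Lie algebra, the centraliser of a nilpotent element, and the normaliser of the centraliser}, arXiv:math/0107031.

\bibitem{R} M. Ra\"{\i}s, \emph{Notes sur l'indice des alg\`ebres de Lie (II)}, arXiv:math/0605500.

\bibitem{Si} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\end{thebibliography}

\end{document}
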